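\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Semistable models of hypersurfaces and linear projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

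\subjclass[2020]{14G20 (Primary), 14L24, 20E42 (Secondary)}
\keywords{Semistable reduction, stability function, Noether normalization}

\begin{abstract}
Stern and Wewers attach a stability function on the Bruhat--Tits building to a stable hypersurface over a complete discretely valued field $K$. Their main theorem says that its minima over the finite extensions of $K$ have a least element. We give a short elementary proof of this theorem and of the semistable reduction theorem for hypersurfaces. Both follow from one lemma: an affine variety which misses the origin can be rescaled so that it has an integral point and satisfies an integral equation with constant term $1$. The proof uses no invariant theory, rigid analysis or convex geometry, and it does not need the Hilbert--Mumford criterion.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hypersurface models over a valued field}

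Throughout, $K$ is a complete discretely valued field with residue field $k$, and $\Omega$ is an algebraic closure of $K$. Finite extensions of $K$ are taken inside $\Omega$. The valuation of $K$, normalized to have rational values, extends uniquely to a surjective valuation
\[
v:\Omega\to\QQ\cup\{\infty\}.
\]
We write $\OO\subset\Omega$ for its valuation ring and $\m$ for the maximal ideal. The field $\bar{k}:=\OO/\m$ is an algebraic closure of $k$. If $f$ is a vector or a polynomial over $\Omega$, then $v(f)$ denotes the least valuation of a coefficient of $f$. We call $f$ \emph{integral} if $v(f)\geq 0$ and \emph{primitive} if $v(f)=0$. The reduction of an integral $f$ modulo $\m$ is written $\overline{f}$.

Let $n,d\geq 1$, and let
\[
X=V_+(F)\subset\PP^n_K
\]
be the hypersurface given by a nonzero form $F\in K[x_0,\ldots,x_n]$ of degree $d$. Suppose that $L/K$ is finite and $g\in\GL_{n+1}(L)$. Some multiple of $F\circ g$ by an element of $L^\times$ is primitive. It cuts out a subscheme $\X_g\subset\PP^n_{\OO_L}$, and the schemes obtained in this way are the \emph{hypersurface models} of $X_L$.

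\subsection{Semistable reduction}

We use the same notion of stability as \cite[Definitions 1.1 and 2.1]{SW}.

\begin{definition}\label{def:stability}
Consider the $\SL_{n+1}$-orbit of a nonzero form, over an algebraic closure of the ground field. The form, or its hypersurface, is \emph{semistable} if $0$ lies outside the Zariski closure of the orbit. It is \emph{stable} if the orbit is closed and the stabilizer is finite. A hypersurface model is \emph{semistable} if its special fiber is.
\end{definition}

\begin{theorem}\label{thm:reduction}
If $X$ is stable, then $X_L$ has a semistable hypersurface model for some finite extension $L/K$.
\end{theorem}

This is a classical result of Geometric Invariant Theory; see \cite[Lemma 5.3]{Mumford}, \cite[Proposition 2]{Burnol} and \cite[Theorem 3.3]{LLLR}. The classical argument lifts an integral point from the projective quotient. It therefore depends on the finite generation of invariants and the surjectivity of the quotient map. In positive residue characteristic these rest on geometric reductivity \cite{Seshadri}.

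\subsection{The stability function and its minimum}

Building on work of Koll\'ar \cite{Kollar}, Stern and Wewers \cite{SW} turn Theorem \ref{thm:reduction} into a minimization problem. For $g\in\GL_{n+1}(L)$ and $w\in\RR^{n+1}$, define a valuation on $L[x_0,\ldots,x_n]$ by
\[
\nu_{g,w}(f):=\min_i\big(v(a_i)+\gen{i,w}\big),\qquad\text{where } f\circ g=\sum_i a_ix_0^{i_0}\cdots x_n^{i_n}.
\]
Let $[g,w]$ be its restriction to linear forms, taken up to an additive constant. The classes $[g,w]$ are the points of the Bruhat--Tits building $\B_L$ of $\PGL_{n+1}(L)$. The point $[g,0]$ is the vertex which corresponds to the model $\X_g$. The \emph{stability function} is\footnote{In \cite[\S 4.2]{SW}, the expression in parentheses appears as the maximum of $\sum_j\nu_{g,w}(\ell_j)-v(\det A)$ over all bases $\ell=Ax$ of the space of linear forms. This is the same number. Indeed, for $h:=Ag$ we have $\nu_{g,w}(\ell_j)=\min_l(v(h_{jl})+w_l)$. Expanding $\det h$ gives $\sum_j\nu_{g,w}(\ell_j)\leq v(\det h)+\sum_l w_l$, with equality for $h=1$.}
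\begin{equation}\label{eq:phi}
\phi_X([g,w]):=\frac{d}{n+1}\big(v(\det g)+w_0+\ldots+w_n\big)-\nu_{g,w}(F).
\end{equation}
This formula is all that we need to know about the building. Put
\[
m_{X,L}:=\inf_{b\in\B_L}\phi_X(b).
\]
For stable $X$, each of these infima is shown in \cite{SW} to be attained, but we make no use of this. Our aim is a simple proof of the main theorem of that article, \cite[Theorem 1.10]{SW}, in the following form.

\begin{theorem}\label{thm:minimum}
Let $X$ be stable. There are a finite extension $L/K$ and a vertex $b\in\B_L$ such that
\[
\phi_X(b)=m_{X,L}\leq m_{X,L'}\qquad\text{for every finite extension $L'/K$,}
\]
and such that the hypersurface model corresponding to $b$ is semistable.
\end{theorem}

The proof in \cite[\S 5]{SW} eliminates $w$ by projecting a polyhedron, which produces finitely many auxiliary functions on $\SL_{n+1}$. It then uses the geometry of the building to restrict to an affinoid, and applies a maximum principle from rigid analysis \cite[\S 7.3.4, Lemma 7]{BGR}. To see that a minimizing vertex is semistable, it invokes the Hilbert--Mumford--Kempf criterion.

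More recently, Gotou and Okuyama \cite[Theorem 2]{GO} have obtained minimizers for actions of reductive group schemes by $\mathrm{CAT}(0)$ geometry. They work over a complete algebraically closed field whose building is assumed to be metrically complete. Yet another route to semistable reduction is the generalization of Langton's algorithm to $\Theta$-stratified stacks in \cite{AHH}.

\subsection{Replacing invariants by an equation of the orbit}

Suppose that an integral form $F_0$ is given, and that its orbit satisfies an integral polynomial equation $P=0$ with $P(0)=1$. Then no form in the orbit reduces to zero, which gives the minimality in Theorem \ref{thm:minimum}. Moreover, $\overline{P}$ separates the orbit of $\overline{F}_0$ from the origin, which gives semistability. There is no need for $P$ to be invariant.

Once invariance is dropped, the group plays no role in finding $F_0$ and $P$. In \S\ref{sec:lemma} we find such a point and such an equation for any affine variety which misses the origin, after rescaling it. In \S\ref{sec:proof} we deduce both theorems. These two sections contain the whole proof. They rely only on the basic properties of dimension, of finite morphisms and of valuation rings. Some complements, among them a bound for $[L:K]$, and an example follow in \S\ref{sec:complements} and \S\ref{sec:example}.

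\begin{remark}
Several of the ideas involved are old.
\begin{enumerate}[(i)]
\item
The study of shortest vectors in an orbit is due to Kempf and Ness \cite{KN}. Its non-archimedean version, including the link with semistable reduction, is due to Burnol \cite{Burnol}; see also \cite{Maculan}.
\item
Our induction step is the usual step in the proof of Noether normalization, carried out over $\OO$ with a homogeneous equation. An affinoid form of normalization also underlies the maximum principle in \cite{BGR}.
\item
Projecting to a hypersurface and then solving an equation in one variable is a familiar pattern in tropical geometry, where the projections are monomial \cite{BG}, \cite{EKL}, \cite{Payne}.
\end{enumerate}
What we add is the pairing of an integral point with an integral equation in Lemma \ref{lem:rescaling}, which makes the induction immediate, and the application of this lemma to the orbit.
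\end{remark}

\section{Rescaling an affine variety}\label{sec:lemma}

Since $\bar{k}$ is infinite, a primitive polynomial takes a unit value at some integral point. We use this twice in the following proof.

\begin{lemma}\label{lem:rescaling}
Let $Y\subset\Omega^N$ be a nonempty irreducible Zariski closed set with $0\notin Y$. Then there is $c\in\Omega^\times$ such that
\begin{enumerate}[(i)]
\item
$cY$ contains an integral point, and
\item
some $P\in\OO[y_1,\ldots,y_N]$ with $P(0)=1$ vanishes on $cY$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the codimension of $Y$, which is positive because $0\notin Y$.

\smallskip
\emph{Codimension one.} Here $Y$ is the zero set of a nonconstant polynomial
\[
P=1+P_1+\ldots+P_m,
\]
with $P_j$ homogeneous of degree $j$. Replacing $Y$ by $cY$ replaces $P_j$ by $c^{-j}P_j$. We do this with $v(c)=\min_j v(P_j)/j$. Then $P$ is integral, so (ii) holds, and some $P_j$ is primitive. Choose $u\in\OO^N$ such that $P_j(u)$ is a unit. The roots of
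\[
T^mP(u/T)=T^m+P_1(u)T^{m-1}+\ldots+P_m(u)
\]
cannot all lie in $\m$, since $P_j(u)\notin\m$. If $t\notin\m$ is a root, then $u/t$ is an integral point of $Y$.

\smallskip
\emph{Codimension at least two.} The closure of the cone $\Omega\cdot Y$ has dimension at most $\dim Y+1<N$. So a nonzero polynomial vanishes on this cone, and then so do its homogeneous components. Hence there is a primitive form $H$, of some degree $e\geq 1$, which vanishes on $\Omega\cdot Y$.

Choose $u\in\OO^N$ such that $H(u)$ is a unit. Then $u$ is primitive. After a change of coordinates in $\GL_N(\OO)$, which does not affect (i) and (ii), we have $u=(0,\ldots,0,1)$. Dividing $H$ by $H(u)$, we get
\[
H=y_N^e+H_1y_N^{e-1}+\ldots+H_e,
\]
with $H_j\in\OO[y_1,\ldots,y_{N-1}]$ homogeneous of degree $j$. Let $p:\Omega^N\to\Omega^{N-1}$ forget the last coordinate. The monic equation $H=0$ shows that $p$ is finite on $Y$, and that for $y\in\Omega\cdot Y$,
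\begin{equation}\label{eq:lift}
p(y)=0\;\Rightarrow\;y=0,\qquad\quad p(y)\in\OO^{N-1}\;\Rightarrow\;y\in\OO^N.
\end{equation}
Thus $p(Y)$ is closed and irreducible, has the same dimension as $Y$, and misses the origin. By induction there is $c$ such that $c\,p(Y)=p(cY)$ has an integral point and an equation $P$ as in (ii). Any preimage of that point in $cY$ is integral by \eqref{eq:lift}, and $P\circ p$ is the required equation for $cY$.
\end{proof}

\section{Existence of a semistable model and of a stable minimum}\label{sec:proof}

We identify a form of degree $d$ with its vector of coefficients in $\Omega^N$, where $N=\binom{n+d}{d}$. The orbit
\[
Y:=\{F\circ h\mid h\in\SL_{n+1}(\Omega)\}
\]
is irreducible and misses the origin. It is closed because $X$ is stable. Lemma \ref{lem:rescaling} provides $c\in\Omega^\times$, $g_0\in\SL_{n+1}(\Omega)$ and an integral polynomial $P$ such that $F_0:=cF\circ g_0$ is integral and
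\begin{equation}\label{eq:P}
P(0)=1,\qquad P(cF\circ h)=0\quad\text{for all $h\in\SL_{n+1}(\Omega)$.}
\end{equation}
At a vector with all entries in $\m$, the value of $P$ lies in $1+\m$. Therefore
\begin{equation}\label{eq:bound}
v(cF\circ h)\leq 0\quad\text{for all $h\in\SL_{n+1}(\Omega)$, with equality for $h=g_0$.}
\end{equation}
Let $L/K$ be the finite extension generated by $c$ and the entries of $g_0$.

\subsection{Proof of Theorem \ref{thm:reduction}}\label{subsec:reduction}

By \eqref{eq:bound} the form $F_0$ is primitive, so it defines the model $\X_{g_0}$ of $X_L$. Every matrix in $\SL_{n+1}(\bar{k})$ lifts to $\SL_{n+1}(\OO)$: lift the entries and divide one column by the determinant. Reducing \eqref{eq:P} modulo $\m$, we find that $\overline{P}$ vanishes on the orbit of $\overline{F}_0$, whereas $\overline{P}(0)=1$. So $0$ is not in the closure of this orbit, and $\X_{g_0}$ is semistable.\qed

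\subsection{Proof of Theorem \ref{thm:minimum}}

Let $b:=[g_0,0]\in\B_L$ be the vertex of the semistable model just found. By \eqref{eq:phi} and \eqref{eq:bound},
\[
\phi_X(b)=-v(F\circ g_0)=v(c).
\]
It remains to show that $\phi_X([g,w])\geq v(c)$ for every finite $L'/K$, every $g\in\GL_{n+1}(L')$ and every $w\in\RR^{n+1}$. As \eqref{eq:phi} is continuous in $w$, we may take $w\in\QQ^{n+1}$. Choose $t_j\in\Omega^\times$ with $v(t_j)=w_j$, and write
\[
g\cdot\diag(t_0,\ldots,t_n)=s\,h,\qquad s\in\Omega^\times,\quad h\in\SL_{n+1}(\Omega).
\]
The first term of \eqref{eq:phi} is then $d\,v(s)$, and $\nu_{g,w}(F)=v(s^dF\circ h)$. By \eqref{eq:bound} we obtain $\phi_X([g,w])=-v(F\circ h)\geq v(c)$.\qed

\section{Complements}\label{sec:complements}

Nothing in this section is needed for the proofs above.

\subsection{Semistable hypersurfaces}

\begin{proposition}
Theorems \ref{thm:reduction} and \ref{thm:minimum} also hold if $X$ is only semistable.
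\end{proposition}

\begin{proof}
We claim that, for the constant $c$ constructed in Lemma \ref{lem:rescaling}, the set $S$ of integral points is Zariski dense in $cY$. As in \cite{Payne}, we count dimensions. In codimension one, the cone $\Omega\cdot S$ contains every $u\in\OO^N$ for which $P_j(u)$ is a unit. Hence it contains a coset of $\m\OO^N$, which is Zariski dense in $\Omega^N$. So the closure of $S$ has dimension at least $N-1$. In the induction step, $p(S)$ is the set of all integral points of $p(cY)$, which is dense by induction. So the closure of $S$ has dimension at least $\dim p(Y)=\dim Y$. Since $Y$ is irreducible, the claim follows.

Now let $Y$ be the closure of the orbit of $F$, so that $0\notin Y$. The orbit is open in $Y$. By the claim, $cY$ has an integral point of the form $cF\circ g_0$, and the rest of \S\ref{sec:proof} applies unchanged.
\end{proof}

\subsection{The degree of the field extension}

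\begin{proposition}\label{prop:degree}
If $X$ is stable and $k$ is infinite, then one can take $[L:K]\leq d^{\,n(n+2)}$ in Theorem \ref{thm:minimum}.
\end{proposition}

\begin{proof}
The orbit $Y$ has dimension $r:=n(n+2)$. The set $Y$ and its images under $K$-linear maps are images of $\SL_{n+1}$ under $K$-morphisms, so their ideals are defined over $K$. As $k$ is infinite, all forms $H$, points $u$ and coordinate changes in the proof of Lemma \ref{lem:rescaling} can therefore be chosen over $\OO_K$.

Let $q:\Omega^N\to\Omega^{r+1}$ be the composite of the projections, and let $u$ be the point chosen in codimension one. Then $\Lambda:=q^{-1}(\Omega u)$ is a linear subspace of codimension $r$ which is defined over $K$ and contains $F\circ g_0$. The set $\Lambda\cap Y$ is finite, because $q$ is finite on $Y$ and the closed set $q(Y)$ does not contain the line $\Omega u$.

The condition $F\circ g\in\Lambda$ consists of $r$ equations of degree $d$ on the projective space $\PP^r_K$ of matrices $g$. Since the stabilizer of $F$ is finite, only finitely many solutions have $\det g\neq 0$. So the class of $g_0$ is an isolated solution. By B\'ezout's inequality \cite[\S 12.3]{Fulton}, the isolated solutions of such a system form a $K$-scheme of degree at most $d^r$. Hence a nonzero scalar multiple of $g_0$ is defined over an extension of degree at most $d^r$. Rescaling $g_0$ changes neither $\phi_X([g_0,0])$ nor the geometric special fiber of $\X_{g_0}$.
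\end{proof}

\subsection{The numerical definition of stability}

For imperfect $K$, it is suggested in \cite[Remark 1.2]{SW} to define stability by the numerical criterion. This means that for all $g\in\SL_{n+1}(\Omega)$ and all nonzero $w\in\ZZ^{n+1}$ with sum zero, some monomial $x^i$ of $F\circ g$ has $\gen{i,w}<0$. The two definitions are equivalent by \cite[Theorem 2.1]{GIT}. For a reader who starts from the numerical one, we recall from there why the orbit is closed, which is all that \S\ref{sec:proof} requires.

Suppose that $F'$ lies in the closure of the orbit but not in the orbit. Approaching $F'$ along a curve, we find $g\in\SL_{n+1}(\Omega(\!(z)\!))$ such that $F\circ g$ has coefficients in $\Omega[\![z]\!]$ and specializes to $F'$ at $z=0$. By the elementary divisor theorem, $g=A\cdot\diag(z^{w_0},\ldots,z^{w_n})\cdot B$ with $A,B\in\SL_{n+1}(\Omega[\![z]\!])$. Here $w$ has sum zero, and $w\neq 0$ because $F'$ is not in the orbit. Since $F\circ(gB^{-1})$ has no pole at $z=0$, every monomial $x^i$ of $F\circ A(0)$ has $\gen{i,w}\geq 0$. This violates the criterion.

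\section{An example}\label{sec:example}

For binary cubics no projection is needed. Let $n=1$, $d=3$, and let $\Delta$ be the discriminant, a primitive form of degree $4$ on $\Omega^4$. If $\Delta(F)\neq 0$, then the orbit of $F$ is the hypersurface $\Delta=\Delta(F)$. The proof of Lemma \ref{lem:rescaling} thus starts from $P=1-\Delta/\Delta(F)$ and gives
\[
\min_{L/K}m_{X,L}=v(c)=-\tfrac{1}{4}\,v(\Delta(F)).
\]
We may take $u=x_0x_1(x_0+x_1)$, for which $\Delta(u)=1$. Intersecting the orbit with the line $\Omega u$ amounts to moving the three roots of $F$ to $0$, $-1$ and $\infty$. In this way we recover the familiar smooth model over the splitting field of $F$.

\begin{thebibliography}{99}

\bibitem{AHH}
J.~Alper, D.~Halpern-Leistner and J.~Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. \textbf{234} (2023), 949--1038.

\bibitem{BG}
R.~Bieri and J.~R.~J.~Groves, \emph{The geometry of the set of characters induced by valuations}, J. Reine Angew. Math. \textbf{347} (1984), 168--195.

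\bibitem{BGR}
S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem{Burnol}
J.-F.~Burnol, \emph{Remarques sur la stabilit\'e en arithm\'etique}, Internat. Math. Res. Notices (1992), no.~6, 117--127.

\bibitem{EKL}
M.~Einsiedler, M.~Kapranov and D.~Lind, \emph{Non-archimedean amoebas and tropical varieties}, J. Reine Angew. Math. \textbf{601} (2006), 139--157.

\bibitem{Fulton}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GO}
R.~Gotou and Y.~Okuyama, \emph{Semistable reductions and minimalities of invariants for group scheme actions on projective schemes}, arXiv:2604.25659 (2026).

\bibitem{KN}
G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, in: Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem{Kollar}
J.~Koll\'ar, \emph{Polynomials with integral coefficients, equivalent to a given polynomial}, Electron. Res. Announc. Amer. Math. Soc. \textbf{3} (1997), 17--27.

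\bibitem{LLLR}
R.~Lercier, Q.~Liu, E.~Lorenzo Garc\'ia and C.~Ritzenthaler, \emph{Reduction type of smooth plane quartics}, Algebra Number Theory \textbf{15} (2021), 1429--1468.

\bibitem{Maculan}
M.~Maculan, \emph{Diophantine applications of geometric invariant theory}, M\'em. Soc. Math. Fr. \textbf{152} (2017).

\bibitem{Mumford}
D.~Mumford, \emph{Stability of projective varieties}, Enseign. Math. \textbf{23} (1977), 39--110.

\bibitem{GIT}
D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem{Payne}
S.~Payne, \emph{Fibers of tropicalization}, Math. Z. \textbf{262} (2009), 301--311; arXiv:0705.1732.

\bibitem{Seshadri}
C.~S.~Seshadri, \emph{Geometric reductivity over arbitrary base}, Adv. Math. \textbf{26} (1977), 225--274.

\bibitem{SW}
K.~Stern and S.~Wewers, \emph{Models of hypersurfaces and Bruhat-Tits buildings}, arXiv:2501.02638.

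\end{thebibliography}

\end{document}
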